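\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\cm}{\mathcal M}
\newcommand{\cb}{\mathcal B}
\newcommand{\crec}{\mathcal R}
\newcommand{\rn}{\mathbf R^n}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[The multilinear strong maximal theorem]{An elementary proof of the multilinear strong maximal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The sharp endpoint estimate of Grafakos, Liu, P\'erez, and Torres for the multilinear strong maximal function is derived from the weak type $(1,1)$ inequality on the real line. No covering lemma for rectangles and no Orlicz norms are used, and the estimate is obtained for a larger operator, the pointwise product of $m$ strong maximal functions. A short pointwise proof of the weighted estimates of the same authors is also given.
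\end{abstract}

\maketitle

\section{Introduction}

The first thing to try on a multilinear maximal function is to dominate it by a product of linear ones. When the linear operator satisfies a norm inequality, H\"older's inequality then does the rest. The aim of this note is to show that the same plan succeeds at the endpoint for the strong maximal function, where the linear estimate is a modular inequality.

Let $\crec$ be the family of bounded open rectangles in $\rn$ with sides parallel to the axes, and write $\av{f}_R=|R|^{-1}\int_R f\,dx$. The strong maximal function and its multilinear version are
$$
M_\crec(f)(x)=\sup_{x\in R\in\crec}\av{|f|}_R,
\qquad
\cm_\crec(\vec f\,)(x)=\sup_{x\in R\in\crec}\,\prod_{i=1}^m\av{|f_i|}_R ,
$$
where $\vec f=(f_1,\dots,f_m)$. Clearly
\begin{equation}\label{trivial}
\cm_\crec(\vec f\,)\le\prod_{i=1}^m M_\crec(f_i).
\end{equation}

The operator $\cm_\crec$ was introduced by Grafakos, Liu, P\'erez, and Torres. Their main theorem \cite[Theorem 3.1]{GLPT} is a sharp distributional estimate for $\cm_\crec$, which extends the theorem of Jessen, Marcinkiewicz, and Zygmund \cite{JMZ}. They remark that no direct derivation from the linear estimate is apparent for either side of \eqref{trivial}. Their proof combines three tools: the C\'ordoba--Fefferman covering lemma with exponentially integrable overlap \cite{CF}, \cite{B}; H\"older's inequality in Orlicz spaces; and an inequality for products of Luxemburg norms, proved by induction on $m$ \cite[Lemma 6.2]{GLPT}. Another proof of the third tool is due to P\'erez, Pradolini, Torres, and Trujillo-Gonz\'alez \cite{PPTT}. Cao, Xue, and Yabuta \cite{CXY} extended the method to fractional operators.

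None of these three tools is needed here. We cover the set where the product in \eqref{trivial} is large by $m$ level sets of the individual factors, and we write down the $m$ levels explicitly. Such a splitting is the usual way to prove H\"older's inequality for weak $L^p$ spaces. Qin, Wu, and Xue \cite[Section 3]{QWX} used it, together with the linear estimate, to control error terms in their study of the limiting behavior of the distribution function of $\cm_\crec(f_1,f_2)$. The additional observation that yields the sharp theorem is that the linear estimate at height $t$ only involves the values of $|f|$ above a multiple of $t$. For large $t$ this produces a logarithmic gain, and the gain in one factor pays exactly for the losses in the other $m-1$.

This note contains the following:

\smallskip
1. A proof of the endpoint estimate of \cite{GLPT} for all $m$ and $n$, valid for the right-hand side of \eqref{trivial}, and of its sharpness in every dimension $n\ge2$. This is Theorem~\ref{main}. The only result quoted in the proof is the Hardy--Littlewood weak type inequality on $\mathbf R$.

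\smallskip
2. As a complement, a proof of the weighted theorems of \cite{GLPT} in which the selection of scattered families is replaced by Jensen's inequality. See Theorem~\ref{bump} and Corollary~\ref{char}.

\smallskip
The endpoint theorem is stated in Section~\ref{statement} and proved in Section~\ref{proof}. Section~\ref{weights} deals with weights and is independent of the other two.

\section{The endpoint estimate for a product of strong maximal functions}\label{statement}

For $t\ge0$ let
$$
\Phi_n(t)=t\big(1+(\log^+t)^{n-1}\big)\quad\text{if } n\ge2,\qquad \Phi_1(t)=t,
$$
and let $\Phi_n^{(k)}$ be the $k$-fold composition of $\Phi_n$ with itself. We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{main}
Let $m,n\ge1$. There is a constant $C=C(m,n)$ such that, for all measurable $f_1,\dots,f_m$ on $\rn$ and all $\la>0$,
\begin{equation}\label{mainineq}
\Big|\Big\{x\in\rn:\ \prod_{i=1}^m M_\crec(f_i)(x)>\la^m\Big\}\Big|
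\le C\bigg\{\prod_{i=1}^m\int_{\rn}\Phi_n^{(m)}\Big(\frac{|f_i|}{\la}\Big)\,dx\bigg\}^{1/m}.
\end{equation}
In particular, the same bound holds for $|\{\cm_\crec(\vec f\,)>\la^m\}|$. If $n\ge2$, both bounds become false when $\Phi_n^{(m)}$ is replaced by $\Phi_n^{(k)}$ with $k\le m-1$.
\end{theorem}

The assertions about $\cm_\crec$ make up \cite[Theorem 3.1]{GLPT}. The restriction $n\ge2$ in the last sentence is implicit there, since for $n=1$ the iterates do not depend on $k$.

\section{Proof of the endpoint estimate}\label{proof}

In this section the constants, including those implicit in $\lesssim$ and $\approx$, depend only on $m$ and $n$. Set
$$
L(t)=(1+\log^+t)^{n-1}.
$$
This function is nondecreasing, $L\ge1$, and
\begin{equation}\label{L}
L(st)\le L(s)L(t),\qquad L(t^k)\le k^{n-1}L(t)\quad (k\ge1).
\end{equation}
We have $\Phi_n(t)\approx tL(t)$. Also $L(\Phi_n(t))\approx L(t)$, because $t\le\Phi_n(t)\lesssim\max(1,t^2)$. Hence
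\begin{equation}\label{iterates}
\Phi_n^{(k)}(t)\approx t\,L(t)^k,\qquad 0\le k\le m.
\end{equation}

\subsection{The linear estimate}

The following lemma is classical, and so is the idea of proving it one variable at a time; see \cite{JMZ}, Fava \cite{F}, and de Guzm\'an \cite{G}. We include the argument for completeness.

\begin{lemma}\label{linear}
For every measurable $f\ge0$ and every $t>0$,
$$
|\{M_\crec(f)>2^nt\}|\le 2^n\int_{\{f>t\}}\frac ft\,L\Big(\frac ft\Big)\,dx .
$$
\end{lemma}

\begin{proof}
Let $M_j$ be the uncentered Hardy--Littlewood operator in the variable $x_j$. It is of weak type $(1,1)$ with constant $2$ on each line, and hence on $\rn$. For $g\ge0$ we have $M_jg\le t+M_j((g-t)_+)$, so that
$$
|\{M_jg>2t\}|\le\frac2t\int_{\rn}(g-t)_+\,dx=2\int_1^\infty|\{g>tu\}|\,du .
$$
Since $M_\crec(f)\le M_1\cdots M_nf$, using this $n$ times gives
$$
|\{M_\crec(f)>2^nt\}|\le2^n\int_{(1,\infty)^n}|\{f>tu_1\cdots u_n\}|\,du
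=2^n\int_{\rn}V\Big(\frac ft\Big)\,dx,
$$
where $V(r)=|\{u\in(1,\infty)^n:\ u_1\cdots u_n<r\}|$. Now $V(r)=0$ for $r\le1$, while for $r>1$
\begin{equation}\label{V}
V(r)=\int_{(1,r)^{n-1}}\Big(\frac r{u_1\cdots u_{n-1}}-1\Big)_+du_1\cdots du_{n-1}\le r(\log r)^{n-1}.
\end{equation}
(For $n=1$ this reads $V(r)=r-1\le r$.) The lemma follows.
\end{proof}

\subsection{The choice of the levels}

\begin{proof}[\textbf{Proof of Theorem \ref{main}.}]
For $f_1,\dots,f_m\ge0$ put
$$
E=\Big\{\prod_{i=1}^mM_\crec(f_i)>2^{mn}\Big\},\qquad A_i=\int_{\rn}f_i\,L(f_i)^m\,dx .
$$
We show that
\begin{equation}\label{goal}
|E|\lesssim(A_1\cdots A_m)^{1/m}.
\end{equation}
By \eqref{L} and \eqref{iterates}, this inequality applied to the functions $2^n|f_i|/\la$ gives \eqref{mainineq}.

We may assume that $0<A_i<\infty$ for all $i$. Replacing every $f_i(x)$ by $f_i(\delta x)$ multiplies both sides of \eqref{goal} by $\delta^{-n}$, so we may also assume that $A_1\cdots A_m=1$. Relabel the functions so that $A:=A_m$ is the largest of the $A_i$. Then $A\ge1$ and $1/A_i=\prod_{j\ne i}A_j\le A^m$. Choose
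$$
t_i=A_i\,L(A)\quad(i<m),\qquad t_m=\frac{A}{L(A)^{m-1}} .
$$
Since $t_1\cdots t_m=1$, the set $E$ is covered by the $m$ sets $\{M_\crec(f_i)>2^nt_i\}$. By Lemma~\ref{linear},
$$
|E|\le2^n\sum_{i=1}^mI_i,\qquad I_i=\int_{\{f_i>t_i\}}\frac{f_i}{t_i}\,L\Big(\frac{f_i}{t_i}\Big)\,dx .
$$

If $i<m$, then $1/t_i\le A^m$, so \eqref{L} gives $L(f_i/t_i)\lesssim L(A)L(f_i)$. Therefore
\begin{equation}\label{small}
I_i\lesssim\frac1{A_i}\int_{\rn}f_i\,L(f_i)\,dx\le1 .
\end{equation}
For $i=m$, note that $L(A)^{m-1}\lesssim\sqrt A$, and so $t_m\gtrsim\sqrt A\ge1$. On the set $\{f_m>t_m\}$ we thus have $A\lesssim f_m^2$ and $f_m/t_m\lesssim f_m$. By \eqref{L}, both $L(A)$ and $L(f_m/t_m)$ are $\lesssim L(f_m)$ on this set, and
$$
I_m=\frac1A\int_{\{f_m>t_m\}}f_m\,L(A)^{m-1}L\Big(\frac{f_m}{t_m}\Big)\,dx
\lesssim\frac1A\int_{\rn}f_m\,L(f_m)^m\,dx=1 .
$$
This proves \eqref{goal}, and with it \eqref{mainineq}. The bound for $\cm_\crec$ follows from \eqref{trivial}.

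\medskip
For the sharpness we use the example given in \cite{GLPT} for $n=2$. Let $n\ge2$, $r\ge2^n$, $\la=1$, and
$$
f_1=\dots=f_{m-1}=\chi_{(0,1)^n},\qquad f_m=r^m\chi_{(0,1)^n}.
$$
For $x\in(1,\infty)^n$, the rectangles $\prod_j(0,x_j+\epsilon)$ with $\epsilon\to0$ show that $\cm_\crec(\vec f\,)(x)\ge r^m(x_1\cdots x_n)^{-m}$. Hence $|\{\cm_\crec(\vec f\,)>1\}|\ge V(r)$. On $(1,r^{1/n})^{n-1}$ the fraction in \eqref{V} is at least $2$, so the integrand is at least half of that fraction. Thus
$$
|\{\cm_\crec(\vec f\,)>1\}|\ge\frac r2\Big(\frac{\log r}n\Big)^{n-1}.
$$
On the other hand, by \eqref{iterates},
$$
\bigg\{\prod_{i=1}^m\int_{\rn}\Phi_n^{(k)}(f_i)\,dx\bigg\}^{1/m}\approx r\,(\log r)^{(n-1)k/m}.
$$
Letting $r\to\infty$ rules out every $k\le m-1$.
\end{proof}

\begin{remark}
The estimate \eqref{small} uses only one power of $L(f_i)$. We may therefore relabel first, replace $A_i$ for $i<m$ by the smaller number $\int f_iL(f_i)\,dx$, and then dilate and argue as before. This shows that the right-hand side of \eqref{mainineq} can be lowered to
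$$
C\max_{1\le j\le m}\bigg\{\int_{\rn}\Phi_n^{(m)}\Big(\frac{|f_j|}\la\Big)\,dx\ \prod_{i\ne j}\int_{\rn}\Phi_n\Big(\frac{|f_i|}\la\Big)\,dx\bigg\}^{1/m}.
$$
\end{remark}

\begin{remark}
The restriction to $\{f>t\}$ in Lemma~\ref{linear} is essential to the argument. Let $m=2$ and $n\ge2$, and let $f_1,f_2$ be characteristic functions of sets of measures $1/A$ and $A$, with $A$ large. Without the restriction, the levels $1/t$ and $t$ give a bound comparable to $A^{-1}\Phi_n(t)+A\,\Phi_n(1/t)$. The second term is bounded only if $t\gtrsim A$, and then the first is $\gtrsim L(A)$. So no choice of levels would give \eqref{goal}.
\end{remark}

\section{Weighted estimates for a general basis}\label{weights}

Here a weight is a measurable function that is positive and finite almost everywhere, and a basis $\cb$ is a family of nonempty open sets of finite measure. The operators $M_\cb$ and $\cm_\cb$ are defined as before with $\cb$ in place of $\crec$, and vanish outside the union of the sets of $\cb$. For $1<q<\infty$ we write $v\in A_{q,\cb}$ if
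$$
\sup_{B\in\cb}\,\av{v}_B\av{v^{1-q'}}_B^{q-1}<\infty .
$$
The basis is a \emph{Muckenhoupt basis} if $M_\cb$ is bounded on $L^q(v)$ whenever $1<q<\infty$ and $v\in A_{q,\cb}$. Throughout, $1<p_1,\dots,p_m<\infty$, $1/p=\sum_i1/p_i$, $w_1,\dots,w_m$ are weights, and $\sigma_i=w_i^{1-p_i'}$. Constants may now depend on the basis, the exponents, and the weights.

\subsection{The case of $m+1$ weights}

The weak type form of the next result is \cite[Theorem 2.3]{GLPT}. The strong type form is due to Liu and Luque \cite[Corollary 3.3]{LL}. Both proofs select scattered subfamilies of $\cb$. We use a pointwise bound by a composition of maximal operators instead. That strategy comes from Lerner \cite{L} and from the first proof of \cite[Theorem 3.7]{LOPTT}, where maximal operators with respect to weighted measures appear. Below, only $M_\cb$ is needed.

\begin{theorem}\label{bump}
Let $\cb$ be a Muckenhoupt basis and let $\nu\in A_{q,\cb}$ for some $1<q<\infty$. Suppose that for some $r>1$
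\begin{equation}\label{bumpcond}
K:=\sup_{B\in\cb}\,\av{\nu}_B\prod_{i=1}^m\av{\sigma_i^r}_B^{p/(rp_i')}<\infty .
\end{equation}
Then $\cm_\cb:L^{p_1}(w_1)\times\dots\times L^{p_m}(w_m)\to L^p(\nu)$.
\end{theorem}

\begin{proof}
Let $s_i=(rp_i')'$, so that $1<s_i<p_i$, and put
$$
g_i=|f_i|^{s_i}w_i^{s_i/p_i},\qquad H=\prod_{i=1}^mM_\cb(g_i)^{p/s_i}.
$$
H\"older's inequality and the boundedness of $M_\cb$ on $L^{p_i/s_i}(\rn)$ give $\int H\,dx\lesssim\prod_i\|f_i\|^p_{L^{p_i}(w_i)}$. For $B\in\cb$, H\"older's inequality also gives $\av{|f_i|}_B\le\av{g_i}_B^{1/s_i}\av{\sigma_i^r}_B^{1/(rp_i')}$, and Jensen's inequality gives $\av{\nu}_B^{-1}\le\av{\nu^{-1/q}}_B^q$. Hence
$$
\prod_{i=1}^m\av{|f_i|}_B^p\le K\,\av{\nu}_B^{-1}\inf_BH\le K\,\big\langle(H/\nu)^{1/q}\big\rangle_B^q .
$$
Take the supremum over $B\ni x$ and integrate. Since $M_\cb$ is bounded on $L^q(\nu)$,
\[
\int_{\rn}\cm_\cb(\vec f\,)^p\,\nu\,dx\le K\int_{\rn}M_\cb\big((H/\nu)^{1/q}\big)^q\,\nu\,dx\lesssim\int_{\rn}H\,dx .\qedhere
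\]
\end{proof}

\subsection{The case of $m$ weights}

As in \cite{GLPT}, we quote two facts from the linear theory \cite[Chapter IV, \S6]{GCRF}. First, $\crec$ is a Muckenhoupt basis. Second, for each $v\in A_{q,\crec}$, $1<q<\infty$, there are $r>1$ and $C$ such that $\av{v^r}_R^{1/r}\le C\av{v}_R$ for all $R\in\crec$.

The following characterization is \cite[Corollary 2.4 and Theorem 2.5]{GLPT}. Li, Martikainen, and Vuorinen \cite[Section 4]{LMV} gave another proof of the strong bound, which rests on a multilinear extrapolation theorem.

\begin{corollary}\label{char}
Let $\nu=\prod_iw_i^{p/p_i}$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\sup_{R\in\crec}\av{\nu}_R\prod_i\av{\sigma_i}_R^{p/p_i'}<\infty$;
\item[(b)] $\cm_\crec:L^{p_1}(w_1)\times\dots\times L^{p_m}(w_m)\to L^p(\nu)$;
\item[(c)] $\cm_\crec:L^{p_1}(w_1)\times\dots\times L^{p_m}(w_m)\to L^{p,\infty}(\nu)$.
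\end{enumerate}
\end{corollary}

\begin{proof}
Assume (a). We repeat the computation of \cite[Theorem 3.6]{LOPTT}. Put $v_0=\nu$, $\theta_0=1/(mp)$, and $v_i=\sigma_i$, $\theta_i=1/(mp_i')$ for $1\le i\le m$. Then $\sum_{i=0}^m\theta_i=1$ and $\prod_{i=0}^mv_i^{\theta_i}=1$. For $0\le j\le m$, H\"older's inequality and (a) give
$$
\av{v_j}_R^{\theta_j}\,\big\langle v_j^{-\theta_j/(1-\theta_j)}\big\rangle_R^{1-\theta_j}\le\prod_{i=0}^m\av{v_i}_R^{\theta_i}\lesssim1 ,
$$
that is, $v_j\in A_{1/\theta_j,\crec}$. In particular $\nu\in A_{mp,\crec}$, and the reverse H\"older inequality for the $\sigma_i$ turns (a) into \eqref{bumpcond} for some $r>1$. Theorem~\ref{bump} now yields (b), and (b) implies (c).

Assume (c), fix $R\in\crec$ and $\epsilon>0$, and take $f_i=(w_i+\epsilon)^{1-p_i'}\chi_R$. Then $f_i^{p_i}w_i\le f_i$, and $\cm_\crec(\vec f\,)\ge\prod_i\av{f_i}_R$ on $R$. Therefore
$$
\nu(R)\prod_{i=1}^m\av{f_i}_R^p\lesssim|R|\prod_{i=1}^m\av{f_i}_R^{p/p_i}.
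$$
Since $0<\av{f_i}_R<\infty$, this says that $\av{\nu}_R\prod_i\av{f_i}_R^{p/p_i'}\lesssim1$. Letting $\epsilon\to0$, we obtain (a) by monotone convergence.
\end{proof}

\end{document}
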